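\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\II}{\mathrm{II}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}

\title{Rigidity of local isometric immersions of pseudo-spherical surfaces described by evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An equation describing pseudo-spherical surfaces attaches a metric of curvature $-1$ to each generic solution. Kahouadji, Kamran and Tenenblat studied the isometric immersions of these metrics in $\E^3$ whose second fundamental form depends on a finite jet of the solution. For scalar evolution equations with $1$-forms in the Chern--Tenenblat normal form, they proved that its coefficients depend on $x$ and $t$ only. We remove every assumption on the $1$-forms, and treat all scalar evolution equations as well as evolution systems with invertible leading matrix. The coefficients can then depend on the solution, but the surface cannot: near a generic jet, all solutions give pieces of one and the same surface. We describe these immersions explicitly, bound their order sharply, and give a necessary and sufficient condition for their existence. The results follow from a dichotomy that holds for arbitrary systems. Either the immersion is rigid in this sense, or it realizes an open set of jets of sine-Gordon solutions of every order. For equations in Cauchy--Kovalevskaya form, the second alternative forces the asymptotic lines to be characteristics.
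\end{abstract}

\section{Introduction and Statement of Results}\label{sec:1}

Building on an observation of Sasaki \cite{S}, Chern and Tenenblat \cite{CT} introduced the following notion. A differential equation for $u(x,t)$ \emph{describes pseudo-spherical surfaces} if it is the condition under which three $1$-forms
\begin{equation}\label{forms}
\omega^i=f_{i1}\,dx+f_{i2}\,dt,\qquad 1\le i\le 3,
\end{equation}
with coefficients depending on $x$, $t$ and a finite jet of $u$, satisfy
\begin{equation}\label{struct}
d\omega^1=\omega^3\wedge\omega^2,\qquad d\omega^2=\omega^1\wedge\omega^3,\qquad d\omega^3=\omega^1\wedge\omega^2 .
\end{equation}
Where $\omega^1\wedge\omega^2\neq0$, a solution then carries the metric $\I=(\omega^1)^2+(\omega^2)^2$ of curvature $-1$, with connection form $\omega^3$. By Bonnet's theorem, a local isometric immersion of $\I$ in $\E^3$ amounts, up to a rigid motion, to a form $\II=a(\omega^1)^2+2b\,\omega^1\omega^2+c(\omega^2)^2$ satisfying the Gauss and Codazzi equations
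\begin{equation}\label{GC}
ac-b^2=-1,\qquad d\omega^3_1=\omega^3\wedge\omega^3_2,\qquad d\omega^3_2=-\omega^3\wedge\omega^3_1,
\end{equation}
where $\omega^3_1=a\omega^1+b\omega^2$ and $\omega^3_2=b\omega^1+c\omega^2$. The model case is the sine-Gordon equation $u_{xt}=\sin u$, with
\begin{equation}\label{sG}
\omega^1=\cos\tfrac u2\,(dx+dt),\qquad \omega^2=\sin\tfrac u2\,(dx-dt),\qquad \omega^3=\tfrac12(u_x\,dx-u_t\,dt).
\end{equation}
Here (\ref{GC}) is solved by $(a,b,c)=(\tan\frac u2,0,-\cot\frac u2)$, with no integration.

Kahouadji, Kamran and Tenenblat \cite{KKT1} asked which other equations allow $a,b,c$ to depend on a finite jet of $u$. In \cite{KKT2} they considered scalar equations $u_t=F(u,u_x,\dots,u_{x^k})$ with $1$-forms as in \cite{CT}, so that $f_{21}=\eta$ is a parameter and $f_{11},f_{31}$ depend on $u$ alone. They proved that $a,b,c$ must then be \emph{universal}, that is, functions of $x$ and $t$ only. In \cite{KKT3} they found the equations of this class for which such $a,b,c$ exist. Universality was also established for certain second-order evolution equations and equations in conservation law form \cite{CO}, and for equations of Camassa--Holm type \cite{CK}; see \cite{GS} for further third-order classes. On the other hand, Catalano Ferraioli, Castro Silva and Tenenblat \cite{CCT} showed that the short pulse equation and some generalizations of it behave like the sine-Gordon equation. A recent account of the problem is in \cite[\S2.3]{DR}. These works each treat a class of equations whose $1$-forms have a prescribed shape.

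Our purpose is to solve the problem without prescribing the $1$-forms. We consider a system
\begin{equation}\label{evol}
u_t=F(x,t,u,u_x,u_{xx},\dots),\qquad u=(u^1,\dots,u^m),
\end{equation}
and write $z_j^\alpha=\partial_x^ju^\alpha$. We work on an open set $U$ of the jet space with coordinates $(x,t,z_0,z_1,\dots)$, in the product topology. A \emph{differential function} is locally a smooth function of finitely many coordinates. It has \emph{order at most $s$} if its partial derivatives with respect to the $z_j^\alpha$ with $j>s$ vanish, so order at most $-1$ means universal. The total derivatives and the horizontal differential are
\[
D_x=\partial_x+\sum z^\alpha_{j+1}\,\partial_{z^\alpha_j},\qquad
D_t=\partial_t+\sum (D_x^jF^\alpha)\,\partial_{z^\alpha_j},\qquad
d_Hg=D_xg\,dx+D_tg\,dt .
\]
Throughout, the $f_{ij}$ are arbitrary differential functions on $U$ such that $\omega^1\wedge\omega^2\ne0$ and (\ref{struct}) holds with $d_H$ in place of $d$. A \emph{finite-order second fundamental form} is given by differential functions $a,b,c$ satisfying (\ref{GC}) with $d_H$ in place of $d$. Thus, as in the papers above, the equations are identities in the jet variables.

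There are two ways of producing such forms in which the solution has no influence on the shape of the surface. The second uses the linear system
\begin{equation}\label{kill}
d_H\kappa_1=\kappa_2\omega^3-\kappa_3\omega^2,\qquad
d_H\kappa_2=\kappa_3\omega^1-\kappa_1\omega^3,\qquad
d_H\kappa_3=\kappa_2\omega^1-\kappa_1\omega^2 .
\end{equation}
We call a solution $\kappa$ of (\ref{kill}) in differential functions a \emph{Killing triple}, since $\kappa_1,\kappa_2$ are the components of a Killing field of $\I$.

\begin{definition}
A finite-order second fundamental form is \emph{rigid} on an open set $V$ if it is of one of the following types there.
\begin{itemize}
\item[(A)] There are a surface $S\subset\E^3$ of curvature $-1$ and a map $P:V\to S$, whose components are differential functions, such that $\I$ and $\II$ are the pull-backs by $P$ of the fundamental forms of $S$. The pull-backs are computed with $d_H$.
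\item[(B)] There are a Killing triple with $r=(\kappa_1^2+\kappa_2^2)^{1/2}>0$ and constants $l,\gamma$ such that, in the rotated coframe in which $(\kappa_1,\kappa_2)=(0,r)$,
\begin{equation}\label{abc}
b=\frac{\gamma}{r^2},\qquad c=\pm\sqrt{\frac{l}{r^2}-\frac{\gamma^2}{r^4}-1}\neq0,\qquad a=\frac{b^2-1}{c}.
\end{equation}
\end{itemize}
\end{definition}

In both cases, \emph{the immersions attached to all solutions with jets in $V$ are locally congruent to pieces of one fixed surface}. In case (A) this surface is $S$. In case (B) it is helicoidal, possibly a surface of revolution, as we shall see after Lemma~\ref{LemKill}.

To state our hypotheses for systems, choose integers $w_1,\dots,w_m\ge0$ and give $z^\alpha_j$ the weight $w_\alpha+j$. Let $k\ge1$ be an integer such that each $F^\alpha$ involves only variables of weight at most $w_\alpha+k$. The \emph{leading matrix} $M$ has entries
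\[
M^\alpha_\beta=\partial F^\alpha/\partial z^\beta_{k+w_\alpha-w_\beta},
\]
taken to be zero if the lower index is negative. With all weights zero, $M=\partial F/\partial z_k$. When $k=1$, the \emph{characteristic directions} are those of $D_t-\sigma D_x$, with $\sigma$ a real eigenvalue of $M$.

Any scalar equation of order $n$ with nonzero principal symbol fits this framework. After a linear change of $(x,t)$ it can be solved locally for $\partial_t^nu$. It is then a system (\ref{evol}) for $u,u_t,\dots,\partial_t^{n-1}u$, with weights $0,\dots,n-1$ and $k=1$. Its leading matrix is a companion matrix, and its characteristic directions are the usual ones. Systems in Cauchy--Kovalevskaya form reduce to $k=1$ in the same way.

Our main result is the following.

\begin{theorem}\label{ThmMain}
Suppose that one of the following conditions holds on $U$:
\begin{itemize}
\item[(i)] $m=1$, the order of the equation being arbitrary;
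\item[(ii)] $k\ge2$ and $\det M\ne0$;
\item[(iii)] $k=1$ and $M$ nowhere has two distinct real eigenvalues.
\end{itemize}
Then every finite-order second fundamental form on $U$ is rigid near each point of a dense open subset of $U$. Moreover, if $f_{11},f_{21},f_{31}$ have order at most $s$, where $s\ge0$, then $a,b,c$ have order at most $s-1$ on all of $U$.
\end{theorem}

The case $s=0$ contains the theorem of \cite{KKT2}. It extends that theorem to systems, to explicit dependence on $x$ and $t$, and to arbitrary $f_{21}(x,t,u)$. For every $s\ge1$ the bound $s-1$ is attained, already for the heat equation. So universality fails in general, and rigidity is the property that survives. Condition (iii) includes all scalar elliptic and parabolic equations.

Theorem~\ref{ThmMain} comes from a result that needs no hypothesis on the system. The asymptotic directions of a finite-order second fundamental form are spanned by commuting unit vector fields $X,Y$, which are combinations of $D_x$ and $D_t$. Normalize them by $\II(X,Y)>0$. Their angle $\phi$ then satisfies $XY\phi=\sin\phi$ (Lemma~\ref{LemCheb}). Put
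\[
p_j=X^j\phi,\qquad q_j=Y^j\phi,\qquad \cN=\{d\phi\wedge dp_1\wedge dq_1\ne0\}\subset U,
\]
where $d$ is the full differential in all jet variables. The open set $\cN$ is well defined, because $X,Y$ are unique up to interchange and a common sign.

\begin{theorem}\label{ThmDich}
Let $\II$ be a finite-order second fundamental form for an arbitrary system (\ref{evol}).
\begin{itemize}
\item[(a)] $\II$ is rigid near each point of a dense open subset of $U\setminus\overline{\cN}$, and near no point of $\cN$.
\item[(b)] For every $n$, the functions $\phi,p_1,\dots,p_n,q_1,\dots,q_n$ have independent differentials on a dense open subset of $\cN$.
\item[(c)] If $k=1$, both asymptotic directions are characteristic at every point of $\cN$. If $k\ge2$, then $\det M=0$ on $\cN$.
\end{itemize}
\end{theorem}

The functions in (b) are the free data of the $n$-jet of a solution of the sine-Gordon equation. Hence there is nothing between the two extremes: locally, one obtains either a single surface or an open set of jets of every order. In particular, families of surfaces depending on finitely many essential parameters, or on one arbitrary function, do not occur.

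Finally, we decide when a finite-order second fundamental form exists. Two independent direction fields form a \emph{Chebyshev net} if they are spanned by commuting unit vector fields.

\begin{theorem}\label{ThmExist}
Under the hypotheses of Theorem~\ref{ThmMain}, a finite-order second fundamental form exists on some nonempty open subset of $U$ if and only if
\begin{itemize}
\item[(K)] there is a nonzero Killing triple on some nonempty open subset of $U$.
\end{itemize}
For an arbitrary system with $k=1$, it exists on some nonempty open subset of $U$ if and only if (K) holds or
\begin{itemize}
\item[(C)] on some nonempty open subset of $U$, two fields of characteristic directions form a Chebyshev net for $\I$.
\end{itemize}
\end{theorem}

By Lemma~\ref{LemKill}, condition (K) says that the $1$-forms are built from one differential function and one conservation law. This is the abelian case in the theory of zero-curvature representations, for which see Marvan \cite{M}. Condition (C) is what the sine-Gordon and short pulse equations have in common. We do not attempt to list the equations that satisfy it.

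Several ingredients are classical. Asymptotic Chebyshev coordinates and helicoidal pseudo-spherical surfaces can be found in \cite{Ei}. Formulas (\ref{abc}) appear in \cite{KKT1,KKT2,KKT3} in the case where $r$ is the exponential of a linear function of $x$ and $t$. Lemma~\ref{LemLie} is a version of the argument behind Lie's theorem that the sine-Gordon equation is not integrable by Darboux's method; see \cite{G}. We prove these lemmas in the form we need.

The three theorems are proved in Section~\ref{sec:2}. Section~\ref{sec:3} contains examples, which show that the results are sharp and recover the classification of \cite{KKT3}.

\section{Proof of the main results}\label{sec:2}

Let $e_1,e_2$ be the combinations of $D_x,D_t$ dual to $\omega^1,\omega^2$. A \emph{rotation} of the coframe by a differential function $\tau$ multiplies $\omega^1+\ii\omega^2$ and $\kappa_1+\ii\kappa_2$ by $e^{-\ii\tau}$, adds $d_H\tau$ to $\omega^3$, and leaves $\kappa_3$, $\I$ and $\II$ unchanged. It preserves (\ref{struct}), (\ref{GC}) and (\ref{kill}).

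\begin{lemma}\label{LemConst}
If $g$ and $D_xg$ both have order at most $n$, where $n\ge0$, then $g$ has order at most $n-1$. If $d_Hg=0$, then $g$ is locally constant.
\end{lemma}

\begin{proof}
The first claim follows from $\partial(D_xg)/\partial z^\alpha_{n+1}=\partial g/\partial z^\alpha_n$. If $d_Hg=0$, repeated use of it shows that $g$ is locally a function of $x$ and $t$, and then $g_x=g_t=0$.
\end{proof}

\begin{lemma}\label{LemCheb}
Let $\II$ be a finite-order second fundamental form. Locally there are a differential function $\phi$ with values in $(0,\pi)$ and $d_H$-closed forms $\theta^1,\theta^2$, with dual vector fields $X,Y$, such that after a rotation
\begin{equation}\label{cheb}
\omega^1=\cos\tfrac\phi2\,(\theta^1+\theta^2),\qquad
\omega^2=\sin\tfrac\phi2\,(\theta^1-\theta^2),\qquad
\omega^3=\tfrac12\big((X\phi)\,\theta^1-(Y\phi)\,\theta^2\big).
\end{equation}
Moreover $[X,Y]=0$, $XY\phi=\sin\phi$, and
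\begin{equation}\label{IandII}
\I=(\theta^1)^2+2\cos\phi\;\theta^1\theta^2+(\theta^2)^2,\qquad \II=2\sin\phi\;\theta^1\theta^2 .
\end{equation}
Conversely, any Chebyshev net for $\I$ defines a finite-order second fundamental form by (\ref{IandII}).
\end{lemma}

\begin{proof}
Since $ac-b^2=-1$, the principal curvatures are distinct and have opposite signs. We can therefore rotate smoothly so that $b=0$, $a=\tan\psi$ and $c=-\cot\psi$, with $0<\psi<\pi/2$. Write $\omega^1=\cos\psi\,\mu$ and $\omega^2=\sin\psi\,\nu$. Then $\omega^3_1=\sin\psi\,\mu$ and $\omega^3_2=-\cos\psi\,\nu$. The first two equations (\ref{struct}) and the Codazzi equations read
\begin{align*}
d_H(\cos\psi\,\mu)&=\sin\psi\;\omega^3\wedge\nu, & d_H(\sin\psi\,\nu)&=-\cos\psi\;\omega^3\wedge\mu,\\
d_H(\sin\psi\,\mu)&=-\cos\psi\;\omega^3\wedge\nu, & d_H(\cos\psi\,\nu)&=\sin\psi\;\omega^3\wedge\mu .
\end{align*}
Together they are equivalent to
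\begin{equation}\label{munu}
d_H\mu=d_H\nu=0,\qquad d_H\psi\wedge\mu=-\omega^3\wedge\nu,\qquad d_H\psi\wedge\nu=-\omega^3\wedge\mu .
\end{equation}
Put $\phi=2\psi$, $\mu=\theta^1+\theta^2$ and $\nu=\theta^1-\theta^2$. The $\theta^j$ are closed, which is equivalent to $[X,Y]=0$. The last two equations (\ref{munu}) give the formula for $\omega^3$, and the third equation (\ref{struct}) becomes $XY\phi=\sin\phi$. Formulas (\ref{IandII}) follow by substitution.

Conversely, let $X,Y$ be independent commuting unit fields with angle $\phi$, and define $\theta^j,\mu,\nu,\psi$ as above. After interchanging $X$ and $Y$ if necessary, $(\cos\psi\,\mu,\sin\psi\,\nu)$ is a rotation of the given coframe. As $\mu$ and $\nu$ are closed, the first two equations (\ref{struct}) give the rest of (\ref{munu}), and hence the Codazzi equations.
\end{proof}

\begin{lemma}\label{LemKill}
Let $\kappa$ be a Killing triple with $r>0$, and rotate so that $(\kappa_1,\kappa_2)=(0,r)$. Locally there are a differential function $\rho$ and a $d_H$-closed form $\vartheta$ such that
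\begin{equation}\label{warp}
\omega^1=d_H\rho,\qquad \omega^2=r\,\vartheta,\qquad \omega^3=r'\,\vartheta,\qquad\text{where } r=r(\rho),\quad r''=r .
\end{equation}
The functions (\ref{abc}) satisfy (\ref{GC}). Conversely, if $a,b,c$ satisfy (\ref{GC}) and are annihilated by $e_2$, then the set where $c\ne0$ is dense, and (\ref{abc}) holds locally on it.
\end{lemma}

\begin{proof}
With $h=\kappa_3$, system (\ref{kill}) becomes
\[
r\,\omega^3=h\,\omega^2,\qquad d_Hr=h\,\omega^1,\qquad d_Hh=r\,\omega^1 .
\]
By Lemma~\ref{LemConst}, $\epsilon=r^2-h^2$ is locally constant. Put $\rho=\int(h^2+\epsilon)^{-1/2}\,dh$ and $\vartheta=\omega^2/r$. Then $d_H\rho=\omega^1$, $dr/d\rho=h$ and $dh/d\rho=r$. Also
\[
d_H\vartheta=r^{-1}\omega^1\wedge\omega^3-hr^{-2}\omega^1\wedge\omega^2=0 .
\]
This proves (\ref{warp}).

Suppose that $a,b,c$ are annihilated by $e_2$ and satisfy the Gauss equation, and denote $e_1$ by a prime. The Codazzi equations reduce to $(rb)'=-r'b$ and $(rc)'=r'a$. Set $\gamma=r^2b$ and $l=r^2(1+b^2+c^2)$. The first equation says that $\gamma'=0$. When it holds, the Gauss equation gives
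\[
l'=2rr'(1-b^2)+2rc\,(rc)'=2rc\,\big((rc)'-r'a\big).
\]
So, where $c\neq0$, the Codazzi equations are equivalent to $\gamma'=l'=0$. By Lemma~\ref{LemConst} this means that $\gamma$ and $l$ are locally constant, which is (\ref{abc}). If $c$ vanished on an open set, we would have $b^2=1$ there. Then $r^2=|\gamma|$ would be locally constant, contradicting $r''=r>0$.
\end{proof}

On any solution of (\ref{evol}) we have $\vartheta=dy$ locally, and $(\rho,y)$ are coordinates. In these coordinates the forms $\I$ and $\II$ of type (B) are the same for all solutions, and are invariant under translation in $y$. By Bonnet's theorem they belong to one fixed surface, invariant under a one-parameter group of rigid motions. This justifies the assertion made in Section~\ref{sec:1}.

For the next lemma, regard $p_1,p_2,\dots$ as independent real variables. Define complex polynomials $B_j(p_1,\dots,p_j)$ and vector fields $L_n$ on $\R^n$ by
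\[
B_0=1,\qquad B_{j+1}=\ii p_1B_j+\sum_{s\geq1} p_{s+1}\frac{\partial B_j}{\partial p_s},\qquad
L_n=\sum_{j=1}^nB_{j-1}\frac{\partial}{\partial p_j}.
\]
Then $\partial B_j/\partial p_j=\ii$ for $j\ge1$, and $L_n$ commutes with $\partial/\partial p_n$.

\begin{lemma}\label{LemLie}
For $n\ge1$, the following statements hold on every nonempty open subset of $\R^n$.
\begin{itemize}
\item[$(1_n)$] If $g$ is real and $L_ng=\ii\lambda$ for a real constant $\lambda$, then $g$ is locally constant, and so $\lambda=0$.
\item[$(2_n)$] There is no real function $G$ with $L_nG=B_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Differentiating $L_nG=B_n$ with respect to $p_n$ gives $L_nG_{p_n}=\ii$, so $(1_n)$ implies $(2_n)$. Statement $(1_1)$ is clear, since $L_1=\partial/\partial p_1$. Let $n\ge2$, and assume $(1_{n-1})$ and hence $(2_{n-1})$.

Suppose first that $L_ng=0$. If $g_{p_n}\ne0$ at some point, the level set of $g$ through that point is locally a graph $p_n=G(p_1,\dots,p_{n-1})$. On this graph,
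\[
0=L_ng=g_{p_n}\,(B_{n-1}-L_{n-1}G),
\]
which contradicts $(2_{n-1})$. Hence $g_{p_n}=0$, and $g$ is locally constant by $(1_{n-1})$.

Now let $L_ng=\ii\lambda$. Then $L_ng_{p_n}=0$, so locally $g=Cp_n+g_1(p_1,\dots,p_{n-1})$ with $C$ constant. We get $L_{n-1}g_1=\ii\lambda-CB_{n-1}$. Differentiating with respect to $p_{n-1}$ gives $L_{n-1}(\partial g_1/\partial p_{n-1})=-\ii C$. By $(1_{n-1})$ we conclude first that $C=0$, and then that $g=g_1$ is locally constant.
\end{proof}

We return to the differential functions $p_j=X^j\phi$ and $q_j=Y^j\phi$. By induction, $X^je^{\ii\phi}=e^{\ii\phi}B_j(p_1,\dots,p_j)$. Therefore, for $j\ge1$,
\begin{equation}\label{Yp}
Yp_j=X^{j-1}\sin\phi=\operatorname{Im}\big(e^{\ii\phi}B_{j-1}\big)
\end{equation}
is a function of $\phi,p_1,\dots,p_{j-1}$. In the same way, $Xq_j$ is a function of $\phi,q_1,\dots,q_{j-1}$. The next proposition is the main step of the proof.

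\begin{proposition}\label{PropKey}
Suppose that, for some $N$, the differentials of $\phi,p_1,\dots,p_N,q_1,\dots,q_N$ are linearly dependent at every point of a nonempty open set $V$. Then $\II$ is rigid on a nonempty open subset of $V$.
\end{proposition}

\begin{proof}
We shrink $V$ whenever convenient. We use the following consequence of the constant rank theorem. If $dg_1,\dots,dg_s$ are independent on an open set and $dg$ lies in their span at each point, then $g$ is locally a smooth function of $g_1,\dots,g_s$.

\medskip\noindent\emph{Step 1: one of the two sequences closes.}
Since $XY\phi\ne0$, the differential $d\phi$ does not vanish identically on $V$. Take the longest initial segment of the list $\phi,p_1,q_1,p_2,q_2,\dots$ whose differentials are independent at some point of $V$. It is finite by hypothesis. Near that point, the next term of the list is a function of the segment.

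The roles of $X$ and $Y$ in what follows are symmetric, so we may assume that some $p_{i+1}$ is a function of $\phi,p_1,\dots,p_i,q_1,\dots,q_j$, where $i,j\geq0$. The algebra of functions of these variables is then stable under $X$, so it contains every $p_n$. Hence the list $\phi,p_1,p_2,\dots$ also has a longest independent initial segment. After shrinking $V$, we obtain $n\ge0$ such that $d\phi,dp_1,\dots,dp_n$ are independent on $V$ and
\begin{equation}\label{close}
p_{n+1}=G(\phi,p_1,\dots,p_n).
\end{equation}

\medskip\noindent\emph{Step 2: the other sequence closes as well.}
Suppose that $d\phi,dp_1,\dots,dp_n,dq_1$ are independent at some point. Applying $Y$ to (\ref{close}) and using (\ref{Yp}), we get
\[
\operatorname{Im}\big(e^{\ii\phi}(B_n-L_nG)\big)=G_\phi\,q_1,
\]
where $L_0=0$. Near that point, this is an identity in the independent variables $\phi,p_1,\dots,p_n,q_1$. The left side does not involve $q_1$, so $G_\phi=0$. Then $B_n-L_nG$ does not depend on $\phi$, and letting $\phi$ vary gives $L_nG=B_n$. For $n=0$ this says $0=1$, and for $n\ge1$ it contradicts Lemma~\ref{LemLie}.

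So $q_1$ is locally a function of $f=(\phi,p_1,\dots,p_n)$. Together with (\ref{Yp}) and (\ref{close}), this shows that the submersion $f$ projects $X$ and $Y$ to commuting vector fields $\bar X$ and $\bar Y$ on the open set $f(V)\subset\R^{n+1}$.

\medskip\noindent\emph{Step 3: $n\le1$.}
We may assume that $\bar X,\bar Y$ span a distribution of constant rank. It is involutive. If its rank were less than $n+1$, the Frobenius theorem would give a local function $g$ with $dg\ne0$ and $\bar Xg=\bar Yg=0$. Then $d_H(g\circ f)=0$ while $d(g\circ f)\ne0$, contrary to Lemma~\ref{LemConst}. So the rank is $n+1$, and two cases remain.

\medskip\noindent\emph{The case $n=1$.}
Choose coordinates $\xi^1,\xi^2$ on $f(V)$ with $\bar X=\partial/\partial\xi^1$ and $\bar Y=\partial/\partial\xi^2$. Then $\theta^j=d_H(\xi^j\circ f)$ and $\phi=\Phi\circ f$, where $\Phi_{\xi^1\xi^2}=\sin\Phi$. By Bonnet's theorem,
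\[
(d\xi^1)^2+2\cos\Phi\,d\xi^1d\xi^2+(d\xi^2)^2\qquad\text{and}\qquad 2\sin\Phi\,d\xi^1d\xi^2
\]
are locally the fundamental forms of a surface $S$. By (\ref{IandII}), $\II$ is of type (A).

\medskip\noindent\emph{The case $n=0$.}
Here $p_1$ and $q_1$ are functions of $\phi$, and
\[
p_1\,\frac{dq_1}{d\phi}=q_1\,\frac{dp_1}{d\phi}=\sin\phi\ne0 .
\]
So $\lambda=q_1/p_1$ is locally constant, and $Z=Y-\lambda X$ annihilates $\phi$. In the coframe (\ref{cheb}), the coefficients of each $\omega^i$ with respect to $\theta^1,\theta^2$ are functions of $\phi$. The $\theta^j$ are closed and the $\theta^j(Z)$ are constant, so Cartan's formula gives
\[
d_H\big(\omega^i(Z)\big)+\iota_Z\,d_H\omega^i=0,\qquad 1\le i\le3 .
\]
By (\ref{struct}), these are exactly the equations (\ref{kill}) for $\kappa_i=\omega^i(Z)$. We have $r>0$ because $Z\ne0$.

The rotation that brings $(\kappa_1,\kappa_2)$ to $(0,r)$ has an angle depending only on $\phi$. In the rotated coframe, $a,b,c$ are therefore functions of $\phi$, and they are annihilated by $e_2=Z/r$. By Lemma~\ref{LemKill}, $\II$ is of type (B) on a nonempty open set.
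\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDich}]
Proposition~\ref{PropKey} with $N=1$ applies to every nonempty open subset of $U\setminus\overline{\cN}$. This gives the first half of (a). For a form of type (A), the functions $\phi,p_1,q_1$ factor through $P$. For a form of type (B), they are functions of $\rho$. In both cases their differentials are dependent, which gives the second half.

If (b) failed, Proposition~\ref{PropKey} would make $\II$ rigid on a nonempty open subset of $\cN$, contradicting (a).

We turn to (c). Say that a function has weight at most $N$ if it depends on no $z_j^\alpha$ of greater weight. For such a function $g$, with $N\ge\max w_\alpha$, let $\Sigma_N(g)$ be the row vector with entries $\partial g/\partial z^\alpha_{N-w_\alpha}$. Thus $\Sigma_N(g)=0$ on an open set exactly when $g$ has weight at most $N-1$ there. The function $D_x^jF^\alpha$ has weight at most $w_\alpha+k+j$, and its derivative with respect to the variable $z^\beta_i$ of that weight is $M^\alpha_\beta$. Hence $D_xg$ has weight at most $N+1$, $D_tg$ has weight at most $N+k$, and
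\begin{equation}\label{symb}
\Sigma_{N+1}(D_xg)=\Sigma_N(g),\qquad \Sigma_{N+k}(D_tg)=\Sigma_N(g)\,M .
\end{equation}

Suppose that (c) fails at a point of $\cN$, and write $Y=Y^xD_x+Y^tD_t$. After interchanging $X$ and $Y$ if necessary, there is a nonempty open set $V\subset\cN$ on which one of the following holds:
\begin{itemize}
\item $k=1$ and the matrix $Y^x\,\mathrm{Id}+Y^tM$ is invertible;
\item $k\ge2$ and the matrix $Y^tM$ is invertible;
\item $Y^t$ vanishes identically, and so $Y^x\ne0$.
\end{itemize}
Shrink $V$, and choose $N_0\ge\max w_\alpha$ that bounds the weights of $\phi$ and of the coefficients of $X$ and $Y$ on $V$. Let $g$ have weight at most $N$, where $N>N_0$. In the three cases, (\ref{symb}) gives respectively
\[
\Sigma_{N+1}(Yg)=\Sigma_N(g)(Y^x\,\mathrm{Id}+Y^tM),\quad
\Sigma_{N+k}(Yg)=Y^t\,\Sigma_N(g)M,\quad
\Sigma_{N+1}(Yg)=Y^x\,\Sigma_N(g).
\]
If $Yg$ has weight at most $N_0$, the left side vanishes, and so $\Sigma_N(g)=0$. By descent on $N$, the function $g$ itself has weight at most $N_0$.

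By (\ref{Yp}) and induction on $j$, every $p_j$ therefore has weight at most $N_0$ on $V$. All the $p_j$ are then functions of the same finite set of coordinates, which contradicts (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
We first show that $\cN$ is empty. In case (ii) this is Theorem~\ref{ThmDich}(c). In case (iii) it also follows from that statement, since two independent characteristic directions correspond to distinct real eigenvalues of $M$. In case (i), every nonempty open set contains a smaller one on which either $F$ has order at most $k$ and $F_{z_k}\ne0$ for some $k\ge2$, or $F$ has order at most $1$. There, (ii) or (iii) applies. The first assertion now follows from Theorem~\ref{ThmDich}(a).

Suppose next that the $f_{i1}$ have order at most $s$. The $dx$ components of (\ref{kill}) express $D_x\kappa$ linearly in terms of $\kappa$, with coefficients $0$ or $\pm f_{i1}$. By Lemma~\ref{LemConst} and descent on the order,
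\begin{equation}\label{ordk}
\text{every Killing triple has order at most } s-1 .
\end{equation}
If $\II$ is of type (B), its coefficients in the original coframe are functions of $\kappa_1$ and $\kappa_2$. So they have order at most $s-1$.

If $\II$ is of type (A), identify $S$ locally and isometrically with an open subset of the hyperboloid in Minkowski $3$-space. The three linear coordinates $y_0,y_1,y_2$ satisfy $\operatorname{Hess}y_j=y_j\,\I_S$ on it. Written in an orthonormal frame, the equation $\operatorname{Hess}h=h\,\I$ is the system (\ref{kill}) for $\kappa=(-e_2h,\,e_1h,\,h)$. Hence the functions $h_j=y_j\circ P$ give three Killing triples
\begin{equation}\label{three}
(-e_2h_j,\;e_1h_j,\;h_j),\qquad j=0,1,2 .
\end{equation}
Their nine components determine the point $P$ and the tangent vectors $e_1P$ and $e_2P$. So $a=\II_S(e_1P,e_1P)$, $b=\II_S(e_1P,e_2P)$ and $c=\II_S(e_2P,e_2P)$ have order at most $s-1$, by (\ref{ordk}).

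The derivatives of $a,b,c$ with respect to the $z^\alpha_j$ with $j\ge s$ thus vanish on a dense subset of $U$. By continuity they vanish on $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmExist}]
Let $\II$ be a finite-order second fundamental form on a nonempty open set. If $\cN$ is empty, as it is under the hypotheses of Theorem~\ref{ThmMain}, then $\II$ is rigid somewhere. This gives (K), by definition in type (B) and by (\ref{three}) in type (A). If $k=1$ and $\cN$ is not empty, then (C) holds by Lemma~\ref{LemCheb} and Theorem~\ref{ThmDich}(c).

Conversely, let $\kappa$ be a nonzero Killing triple. If $\kappa_1=\kappa_2=0$ on an open set, then $\kappa_3=0$ there by (\ref{kill}). So $r>0$ at some point. Near that point, Lemma~\ref{LemKill} with $\gamma=0$ and $l$ large gives a finite-order second fundamental form. If (C) holds, Lemma~\ref{LemCheb} gives one.
\end{proof}

\section{Examples}\label{sec:3}

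\begin{example}[Sharpness of the order bound]
Fix $s\ge1$, and put $\rho=\partial_x^{s-1}u$ and $\vartheta=u\,dx+u_x\,dt$. For the forms
\[
\omega^1=d\rho,\qquad \omega^2=\omega^3=e^{\rho}\,\vartheta,
\]
the structure equations reduce to $d\vartheta=0$, which is the heat equation $u_t=u_{xx}$. The $f_{i1}$ have order at most $s$, and $\omega^1\wedge\omega^2\ne0$ where $z_1z_s\ne z_0z_{s+1}$. The Killing triple $(0,e^\rho,e^\rho)$, with $l=1$ and $\gamma=0$, gives
\[
b=0,\qquad c=\sqrt{e^{-2\rho}-1},\qquad a=-1/c\qquad(\rho<0).
\]
The mean curvature has order exactly $s-1$, so it is not universal. Nevertheless every solution gives a piece of the pseudosphere. The same construction applies to any equation with a conservation law $\vartheta$, and to any differential function $\rho$ with $d_H\rho\wedge\vartheta\ne0$.
\end{example}

For the next two examples, assume that the $f_{i1}$ have order at most $0$. By (\ref{ordk}), any Killing triple is universal. Differentiating the $dx$ components of (\ref{kill}) with respect to $u^\alpha$ then shows that
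\begin{equation}\label{parallel}
\kappa\ \text{ and }\ \frac{\partial}{\partial u^\alpha}(f_{11},f_{21},f_{31})\ \text{ are linearly dependent for every }\alpha .
\end{equation}

\begin{example}[The Chern--Tenenblat class]
Let $m=1$, and let the $f_{ij}$ have no explicit dependence on $x$ and $t$. Suppose that $f_{21}=\eta$, and that $f_{11},f_{31}$ are functions of $u$ whose derivatives do not vanish together. By (\ref{parallel}), all Killing triples are pointwise proportional and have $\kappa_2=0$. This excludes type (A), because the triples (\ref{three}) are pointwise independent.

If $\kappa\ne0$, then (\ref{kill}) gives $\kappa_1\ne0$ and $\omega^3=\lambda\omega^1$, where $\lambda=\kappa_3/\kappa_1$. The function $\lambda$ is universal and has no explicit dependence on $x$ and $t$, so it is constant. From $d_H\lambda=(\lambda^2-1)\omega^2$ we get $\lambda=\pm1$. Next, $\omega^2=\mp d_H\log|\kappa_1|$, so $f_{22}$ is a constant $\beta$ for the same reason. The first structure equation becomes
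\[
f_{11,u}\,u_t=D_xf_{12}\mp(\beta f_{11}-\eta f_{12}),
\]
and $r^{-2}$ is a constant multiple of $e^{\pm2(\eta x+\beta t)}$. These are the exceptional equations found in \cite{KKT3}. Formulas (\ref{abc}), rotated by a right angle, give the coefficients obtained there.
\end{example}

\begin{example}[Systems]
Suppose that (ii) or (iii) holds, and that the $3\times m$ matrix $(\partial f_{i1}/\partial u^\alpha)$ has rank at least $2$. Then (\ref{parallel}) forces $\kappa=0$. By Theorem~\ref{ThmExist}, there is no finite-order second fundamental form on any open set, universal or not.

This applies to the defocusing nonlinear Schr\"odinger system
\[
u_t=-v_{xx}+2(u^2+v^2)v,\qquad v_t=u_{xx}-2(u^2+v^2)u,
\]
which describes pseudo-spherical surfaces (see \cite{DT}) with
\begin{gather*}
\omega^1=2u\,dx-(4\eta u+2v_x)\,dt,\qquad \omega^2=-2v\,dx+(4\eta v-2u_x)\,dt,\\
\omega^3=2\eta\,dx-(2u^2+2v^2+4\eta^2)\,dt .
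\end{gather*}
Here $k=2$ and $\det M=1$.
\end{example}

\begin{example}[Two real characteristics]
For the sine-Gordon equation with the forms (\ref{sG}), we have $X=D_x$, $Y=D_t$ and $\phi=u$, so $\cN=U$. In rotated coordinates this equation is a system (\ref{evol}) with $m=2$. The hypotheses of Theorem~\ref{ThmMain} therefore cannot be dropped.

For the short pulse equation $u_{xt}=u+\frac16(u^3)_{xx}$, the characteristic directions are the kernels of $dt$ and $\chi=dx+\frac12u^2dt$. Following \cite{CCT}, take
\[
\omega^1=\eta u_x\,\chi,\qquad \omega^2=\eta\,\chi+\eta^{-1}dt,\qquad \omega^3=u\,dt\qquad(\eta\neq0,\ u_x>0).
\]
The metric has the form (\ref{IandII}) with
\[
\theta^1=\eta\sqrt{1+u_x^2}\;\chi,\qquad \theta^2=\eta^{-1}dt,\qquad \phi=\arctan u_x .
\]
Both $\theta^j$ are $d_H$-closed, so condition (C) holds. Moreover $p_1=\eta^{-1}(1+u_x^2)^{-3/2}u_{xx}$ and $q_1=\eta u$, so again $\cN=U$. By Theorem~\ref{ThmDich}(c) and (\ref{IandII}), this immersion, found in \cite{CCT}, is locally the only one with $\cN=U$, up to the sign of $\II$.
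\end{example}

\end{document}
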